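\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HHom}{\underline{\operatorname{Hom}}}
\newcommand{\EEnd}{\underline{\operatorname{End}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rH}{\mathrm H}
\newcommand{\bfC}{\mathbf C}
\newcommand{\calO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
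\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}
\newcommand{\frakX}{\mathfrak X}

\begin{document}

\title{Rank bounds for lift-independent Higgs bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective curve of genus $g\ge2$ over a complete algebraically closed $p$-adic field. A Higgs bundle on $X$ is lift-independent if its image under the $p$-adic Simpson correspondence does not depend on the chosen lifting of $X$. Pan and Yu showed that such a Higgs bundle is nilpotent in rank at most $g$, and that a semistable one has zero Higgs field in rank at most $\sqrt g+1$.

We prove the following for every such curve.
\begin{itemize}
\item Nilpotence holds in rank $r\le 2^{g/2-1}$, and it fails in some rank $r\le g^{O(g)}$.
\item In the semistable case, vanishing holds in rank $r\le g/14$, and it fails in rank $\lceil g/2\rceil+2$. The threshold is therefore linear in $g$.
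\item Among semistable lift-independent Higgs bundles whose Higgs field has generic rank one, the least rank is exactly $\lceil g/2\rceil+2$.
\end{itemize}
\end{abstract}

\keywords{$p$-adic Simpson correspondence; lift-independence; Higgs bundles; Picard sheaves}
\subjclass[2020]{14G22, 14H60, 14H40}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\bfC$ be a complete algebraically closed extension of $\mathbb Q_p$, and write $A_2=A_{\inf}/\xi^2$ and $B_2=B_{\mathrm{dR}}^+/\xi^2$. We choose once and for all an exponential $\mathrm{Exp}:\bfC\to1+\mathfrak m_{\bfC}$. The $p$-adic Simpson correspondence then requires one further choice.

\begin{theorem}[Faltings \cite{Fal05}, Heuer \cite{Heu25}]
Let $X$ be a smooth proper rigid space over $\bfC$. Each flat $B_2$-lifting $\widetilde X$ of $X$ determines an exact tensor equivalence $S_{\widetilde X}$ from Higgs bundles on $X$ to $v$-vector bundles on $X$.
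\end{theorem}

Following Pan and Yu \cite{PYa}, a Higgs bundle $(\calH,\theta)$ is \emph{lift-independent} if the isomorphism class of $S_{\widetilde X}(\calH,\theta)$ is the same for all $\widetilde X$. For a $\frac1{p-1}$-Hitchin-small Higgs bundle on a smooth formal model, the integral correspondence and $A_2$-liftings give the analogous notion of \emph{integral lift-independence} \cite[Definition 2.14]{PYa}. Finally, $(\calH,\theta)$ is \emph{cohomologically lift-independent} if contraction with $\theta$ induces the zero map
\[
\rH^1(X,T_X(1))\longrightarrow \rH^1(X,\EEnd(\calH,\theta)).
\]
The three notions are related as follows.

\begin{theorem}[{Pan--Yu \cite[Theorem 2.20]{PYa}, \cite[Theorem 1.4]{PYb}}]\label{thm:compare}
\mbox{}
\begin{enumerate}
\item On a smooth proper formal scheme over $\calO_\bfC$ with a flat $A_2$-lifting, the generic fiber of an integrally lift-independent Higgs bundle is cohomologically lift-independent.
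\item On a smooth proper rigid space over $\bfC$, lift-independence and cohomological lift-independence are equivalent.
\end{enumerate}
\end{theorem}

Now let $X$ be a curve of genus $g\ge2$, and let $(\calH,\theta)$ be cohomologically lift-independent of rank $r$. Pan and Yu proved that $\theta$ is nilpotent if $r\le g$, and that $\theta=0$ if $(\calH,\theta)$ is semistable and $r\le\sqrt g+1$ \cite[Theorems 3.7 and 3.9]{PYa}. They also found semistable examples of rank $g+1$ with $\theta\ne0$ and, using \cite{LLb}, non-nilpotent examples in genus two. Hu, Sun and Zuo met the same cohomological condition in the study of isomonodromic deformations, and obtained bounds of order $\sqrt g$ for polystable Higgs bundles \cite[Theorem G]{HSZ}. These results leave a wide range open.

\begin{question}\label{q}
How fast must the rank of a lift-independent Higgs bundle grow with $g$ if it is non-nilpotent, or if it is semistable with nonzero Higgs field?
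\end{question}

\subsection{Main results}
Our main theorem makes no generality assumption on the curve.

\begin{theorem}[Theorems \ref{thm:nilp}, \ref{thm:van} and \ref{thm:rankone}]\label{thm:main}
Let $X$ be a smooth projective curve of genus $g\ge2$ over $\bfC$, and let $(\calH,\theta)$ be a lift-independent Higgs bundle of rank $r$ on $X$.
\begin{enumerate}
\item If $r\le 2^{g/2-1}$, then $\theta^r=0$.
\item If $(\calH,\theta)$ is semistable and $r\le g/14$, then $\theta=0$.
\item If $(\calH,\theta)$ is semistable and $\theta$ has generic rank one, then $r\ge\lceil g/2\rceil+2$.
\end{enumerate}
The same assertions hold for an integrally lift-independent $\frac1{p-1}$-Hitchin-small Higgs bundle on a smooth projective formal curve of genus $g$, with semistability imposed on the generic fiber.
\end{theorem}

We prove these assertions for cohomologically lift-independent Higgs bundles over any algebraically closed field of characteristic zero. Theorem \ref{thm:main} then follows from Theorem \ref{thm:compare}; in the integral case one also uses that vector bundles are $p$-torsion free.

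The next theorem shows that (3) is optimal, that (2) is optimal up to a constant factor, and that the exponent in (1) is optimal up to a factor $O(\log g)$.

\begin{theorem}[= Theorems \ref{thm:heis} and \ref{thm:nonnilp}]\label{thm:examples}
Every smooth projective curve of genus $g\ge2$ over $\bfC$ carries
\begin{enumerate}
\item a semistable lift-independent Higgs bundle of degree $0$ and rank $\lceil g/2\rceil+2$ whose Higgs field has generic rank one;
\item a stable non-nilpotent lift-independent Higgs bundle of degree $0$ and rank at most $(12g^2)^{9g}$.
\end{enumerate}
The first example has an integrally lift-independent version on every smooth projective formal curve of genus $g$.
\end{theorem}

\begin{remark}
The example of rank $g+1$ in \cite{PYa} suggests that vanishing might hold for all $r\le g$. Theorem \ref{thm:examples}(1) disproves this for every $g\ge4$. We expect that vanishing holds for all $r\le\lceil g/2\rceil+1$, but we prove this exact range only for Higgs fields of generic rank at most one. The bounds in Theorem \ref{thm:main}(1) and (2) exceed those of \cite{PYa} for $g\ge9$ and $g\ge224$, respectively.
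\end{remark}

Let us describe the method. The square-root bounds come from a Clifford-type estimate for a bundle of rank about $r^2$, as in the work of Landesman and Litt \cite{LLa}. We start instead from the observation of \cite[Lemma 3.5]{PYa} that $\theta|_x$ is the polar part of an endomorphism with a single pole at $x$, and we multiply many of these endomorphisms in a commutative ring. The products show that adding a general point to a twisting divisor gains at least as many sections as subtracting one loses. After $g$ additions and subtractions the twist is a general line bundle. We then use the following estimate.

\begin{theorem}[= Theorem \ref{thm:twist}]
Let $V$ be a vector bundle on $X$ with no subsheaf of positive degree. For an integer $t\ge0$, a general line bundle $L$ of degree $g-t$, and any $\lambda>0$,
\[
h^0(X,V\otimes L)\le\frac{e^{g\lambda^2/4-\lambda t}}{1-e^{-\lambda}}\,\rk V .
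\]
\end{theorem}

The study of general twists goes back to Raynaud \cite{Ray82}. Our proof restricts a Picard sheaf to the curves $X$ and $-X$ in the Jacobian, a device that Ein--Lazarsfeld \cite{EL92} and Hein--Ploog \cite{HP} used to prove stability. Part (3) of Theorem \ref{thm:main} is proved separately, by a dimension count on a moduli space of auxiliary bundles.

\subsection{Structure of the paper}
Section \ref{sec:growth} contains the estimate for general twists and the growth inequality that follows from it. Section \ref{sec:bounds} proves the three rank bounds. Section \ref{sec:examples} constructs the examples.

\section*{Notations and Conventions}

From now on, $K$ is an algebraically closed field of characteristic zero and $X$ is a smooth projective connected curve of genus $g\ge2$ over $K$. We abbreviate $\calO_X$, $\Omega_X$, $T_X$ to $\calO$, $\Omega$, $T$, and omit $X$ from cohomology groups. When $K=\bfC$, we use rigid GAGA and trivialize Tate twists.

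For a vector bundle $V$ and a point $x$, we write $V|_x$ for the fiber and $V(x)$ for $V\otimes\calO(x)$. The extreme Harder--Narasimhan slopes are $\mu_{\max}(V)$ and $\mu_{\min}(V)$. We call $V$ \emph{nonpositive} if all its subsheaves have degree at most $0$. Underlined symbols denote sheaves, and $\EEnd(\calH,\theta)$ is the sheaf of endomorphisms commuting with $\theta$.

\section{Sections with a Simple Pole and General Twists}\label{sec:growth}

The goal of this section is the growth inequality of Theorem \ref{thm:growth}. We first restate the cohomological condition in terms of poles.

\subsection{Sections with a simple pole}
One direction of the next lemma is the argument of \cite[Lemma 3.5]{PYa}.

\begin{lemma}\label{lem:pole}
Let $\vartheta:T\to V$ be a morphism of vector bundles. Then $\rH^1(\vartheta)=0$ if and only if, for every $x\in X$ with local parameter $z$, there is $\Phi_x\in\rH^0(V(x))$ such that $\Phi_x-z^{-1}\vartheta(\partial_z)$ is regular at $x$.
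\end{lemma}

\begin{proof}
Let $\xi_x\in\rH^1(T)$ be the class of the principal part $z^{-1}\partial_z$. The obstruction to the existence of $\Phi_x$ is $\rH^1(\vartheta)(\xi_x)$. Under Serre duality, $\xi_x$ is evaluation at $x$ on $\rH^0(\Omega^{\otimes2})$. Hence the classes $\xi_x$ span $\rH^1(T)$.
\end{proof}

\subsection{General twists of a nonpositive bundle}
For a vector bundle $V$ and an integer $j$, put
\[
f_j=f_j(V)=\min_{L\in\Pic^j(X)}h^0(V\otimes L),\qquad a_j=f_j-f_{j-1}.
\]
The minimum is attained on a dense open subset, and $0\le a_j\le\rk V$. If $V$ is nonpositive, then $f_j=0$ for $j<0$.

\begin{lemma}\label{lem:recursion}
If $V$ is nonpositive, then $(j+1)a_{j+1}\ge(2g+1-j)a_j$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Fix $o\in X$. Put $J=\Pic^j(X)$, and let $\mathcal P$ be the Poincar\'e bundle on $X\times J$ that is trivial on $\{o\}\times J$. Choose a complex $\partial:\calK^0\to\calK^1$ of vector bundles on $J$ computing the direct images of $V\otimes\mathcal P$ after any base change. The sheaf $\calF=\ker\partial$ has rank $f_j$. Since $\calK^0/\calF$ is torsion free, $\calF$ is a subbundle of $\calK^0$ outside a closed set $Z$ of codimension at least two. Its determinant there extends to a line bundle on $J$.

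Choose general $L_\pm\in\Pic^{j\pm1}(X)$, and define $\iota_\pm:X\to J$ by
\[
\iota_-(x)=L_+(-x),\qquad \iota_+(x)=L_-(x).
\]
Both curves avoid $Z$, because $\dim Z+1<g$, and both meet the open set where $h^0=f_j$. Thus $\iota_\pm^*\calF\subset\ker(\iota_\pm^*\partial)$ are subbundles of $\iota_\pm^*\calK^0$ of the same rank, and they coincide. By the normalization of $\mathcal P$, this gives
\[
\iota_\mp^*\calF\cong p_{2*}\bigl(p_1^*(V\otimes L_\pm)(\mp\Delta)\bigr)\otimes\calO(\pm o),
\]
where $\Delta\subset X\times X$ is the diagonal. Restriction to $\Delta$ yields exact sequences
\begin{gather*}
0\to(\iota_-^*\calF)(-o)\to\rH^0(V\otimes L_+)\otimes\calO\to A\to0,\\
0\to\rH^0(V\otimes L_-)\otimes\calO\to(\iota_+^*\calF)(o)\to R\to0.
\end{gather*}
Here $A\subset V\otimes L_+$ has rank $a_{j+1}$, and $R\subset V\otimes L_-\otimes T$ has rank $a_j$. As $V$ is nonpositive,
\[
\deg A\le(j+1)a_{j+1},\qquad \deg R\le(j+1-2g)a_j.
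\]
The maps $\iota_+$ and $\iota_-$ are exchanged by the involution $L\mapsto L_+\otimes L_-\otimes L^{-1}$, which acts trivially on the N\'eron--Severi group of $J$. Hence $\deg\iota_-^*\calF=\deg\iota_+^*\calF$, that is, $f_j-\deg A=\deg R-f_j$. Therefore
\[
(j+1)a_{j+1}\ge(2g-1-j)a_j+2f_j,
\]
and the lemma follows from $f_j\ge a_j$.
\end{proof}

\begin{theorem}\label{thm:twist}
If $V$ is nonpositive, then for all integers $t\ge0$ and all $\lambda>0$,
\[
f_{g-t}(V)\le\frac{e^{g\lambda^2/4-\lambda t}}{1-e^{-\lambda}}\,\rk V.
\]
\end{theorem}

\begin{proof}
Put $n=\rk V$. We have $\frac{1-u}{1+u}\le e^{-2u}$ for $0\le u<1$. So for $0\le s\le g$, Lemma \ref{lem:recursion} gives
\[
a_{g-s}\le a_g\prod_{i=1}^s\frac{g+1-i}{g+1+i}\le ne^{-s(s+1)/(g+1)}\le ne^{-s^2/g}\le ne^{g\lambda^2/4-\lambda s}.
\]
For $s>g$ we have $a_{g-s}=0$. Summing over $s\ge t$ proves the claim.
\end{proof}

\subsection{The growth inequality}

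\begin{definition}
A \emph{polar chain} is a sequence $(V_d)_{d\ge0}$ of nonpositive vector bundles with the following property. For each $d$ and all but finitely many $x\in X$, there is a morphism $V_d\to V_{d+1}(x)$ that is injective on the fiber at $x$.
\end{definition}

\begin{theorem}\label{thm:growth}
Let $(V_d)$ be a polar chain. For all $\tau,\lambda>0$,
\[
\sum_{d\ge0}\rk(V_d)\tau^d\ \ge\ (1-e^{-\lambda})\left(\frac{(1+\tau)e^{-\lambda^2/4}}{1+\tau e^{-2\lambda}}\right)^{g}\sum_{d\ge0}h^0(V_d)\tau^d .
\]
\end{theorem}

\begin{proof}
Let $h_d(m,m')$ be the minimum of $h^0(V_d(D-D'))$ over effective divisors $D,D'$ of degrees $m,m'$. For any line bundle $L$, a morphism $V_d\to V_{d+1}(x)$ that is injective at $x$ induces an injection
\[
\frac{\rH^0(V_d\otimes L)}{\rH^0(V_d\otimes L(-x))}\hookrightarrow\frac{\rH^0(V_{d+1}\otimes L(x))}{\rH^0(V_{d+1}\otimes L)}.
\]
Taking $L=\calO(D-D')$ with $(D,D',x)$ general, we get
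\begin{equation}\label{eq:step}
h_{d+1}(m,m')+h_d(m,m')\le h_{d+1}(m+1,m')+h_d(m,m'+1).
\end{equation}
This also holds for $d=-1$ if we set $h_{-1}=0$. Put $Q(m,m')=\sum_d h_d(m,m')\tau^d\in[0,\infty]$. Multiplying \eqref{eq:step} by $\tau^{d+1}$ and summing gives
\[
(1+\tau)Q(m,m')\le Q(m+1,m')+\tau Q(m,m'+1).
\]
After $g$ iterations,
\begin{equation}\label{eq:walk}
(1+\tau)^gQ(0,0)\le\sum_{i=0}^g\binom gi\tau^iQ(g-i,i).
\end{equation}

The difference map $X^{g-i}\times X^i\to\Pic^{g-2i}(X)$ is dominant, since its differential agrees with that of the Abel--Jacobi map on $X^g$ up to the signs of the columns. So $h_d(g-i,i)=f_{g-2i}(V_d)$. By Theorem \ref{thm:twist}, the right side of \eqref{eq:walk} is at most
\[
\frac{e^{g\lambda^2/4}}{1-e^{-\lambda}}\,(1+\tau e^{-2\lambda})^g\sum_d\rk(V_d)\tau^d.
\]
Since $Q(0,0)=\sum_dh^0(V_d)\tau^d$, this is the assertion.
\end{proof}

\section{Rank Bounds for Cohomologically Lift-Independent Higgs Bundles}\label{sec:bounds}

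We apply Theorem \ref{thm:growth} to two rings: the structure sheaf of a spectral cover, and the coordinate ring of a Segre variety. Higgs fields of generic rank one are treated last.

\subsection{Nilpotence up to exponential rank}

\begin{theorem}\label{thm:nilp}
A cohomologically lift-independent Higgs bundle $(\calH,\theta)$ of rank $r\le2^{g/2-1}$ satisfies $\theta^r=0$.
\end{theorem}

\begin{proof}
Suppose $\theta^r\ne0$. Trivialize $\Omega$ generically, and let $\pi:Y\to X$ be the normalization of $X$ in the field generated over $K(X)$ by a nonzero eigenvalue of $\theta$. Its degree $n$ is at most $r$. The eigenvalue is integral, so it defines a nonzero section $\eta\in\rH^0(Y,\pi^*\Omega)$.

The kernel $\calH_\eta$ of $\pi^*\theta-\eta$ is a nonzero subbundle of $\pi^*\calH$, preserved by all endomorphisms commuting with $\theta$. We obtain an $\calO$-linear map
\[
\chi:\EEnd(\calH,\theta)\to\pi_*\calO_Y,\qquad \varphi\mapsto\frac{\tr(\pi^*\varphi|_{\calH_\eta})}{\rk\calH_\eta},
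\]
which sends $\theta$ to $\eta$. Let $\Phi_x$ be given by Lemma \ref{lem:pole} for $\theta:T\to\EEnd(\calH,\theta)$. If $\eta$ has no zero above $x$, then multiplication by $\chi(\Phi_x)$ is a morphism $\pi_*\calO_Y\to(\pi_*\calO_Y)(x)$ that is bijective at $x$.

The bundle $\pi_*\calO_Y$ is nonpositive. Indeed, if $Y'\to X$ is a Galois closure, the $n$ morphisms $Y'\to Y$ over $X$ embed its pullback into $\calO_{Y'}^{\oplus n}$. Thus the constant sequence $V_d=\pi_*\calO_Y$ is a polar chain, with $\rk V_d=n$ and $h^0(V_d)=1$.

Apply Theorem \ref{thm:growth} with $\lambda=\log2$ and $\tau<1$, cancel $\sum\tau^d$, and let $\tau\to1$. We find
\[
r\ge n\ge\tfrac12\bigl(\tfrac85e^{-(\log2)^2/4}\bigr)^g>2^{g/2-1},
\]
because $\log\frac85-\frac14(\log2)^2>0.349>\frac12\log2$. This is a contradiction.
\end{proof}

\subsection{Vanishing up to linear rank}
The goal of this subsection is the following.

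\begin{theorem}\label{thm:van}
Let $(\calH,\theta)$ be semistable and cohomologically lift-independent of rank $r$. If $r\le g/7$, then the vector bundle $\calH$ is semistable. If $r\le g/14$, then $\theta=0$.
\end{theorem}

We deduce it from a statement about pairs of vector bundles.

\begin{definition}
An \emph{admissible triple} $(E,F,\vartheta)$ consists of vector bundles $E,F$ with $\mu_{\min}(E)\ge\mu_{\max}(F)$ and a nonzero morphism $\vartheta:T\to\HHom(E,F)$ with $\rH^1(\vartheta)=0$. We also view $\vartheta$ as a morphism $E\to F\otimes\Omega$.
\end{definition}

\begin{proposition}\label{prop:linear}
Every admissible triple satisfies $\rk E+\rk F>g/7$.
\end{proposition}

\begin{proof}
Put $a=\rk E$, $b=\rk F$ and $V_d=\Sym^dE^\vee\otimes\Sym^dF$. In characteristic zero, tensor products of semistable bundles are semistable \cite[Theorem 3.1.4]{HL10}. Hence $(E^\vee\otimes F)^{\otimes d}$ is nonpositive, and so is its direct summand $V_d$.

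The fibers of the graded algebra $\bigoplus_dV_d$ are integral domains. Let $\Phi_x\in\rH^0(V_1(x))$ be given by Lemma \ref{lem:pole}. If $\vartheta|_x\ne0$, multiplication by $\Phi_x$ is a morphism $V_d\to V_{d+1}(x)$ that is injective at $x$. So $(V_d)$ is a polar chain, and $h^0(V_0)=1$.

Set $c_{a,d}=\binom{a+d-1}{d}(3/4)^d$, with $c_{0,0}=1$ and $c_{0,d}=0$ for $d>0$. Then $\sum_dc_{a,d}=4^a$, and
\[
c_{a,d}=\sum_{i\le d}c_{a-1,i}(3/4)^{d-i}\le4^{a-1}.
\]
For $\tau=9/16$ it follows that
\[
\sum_d\rk(V_d)\tau^d=\sum_dc_{a,d}c_{b,d}\le4^{a+b-1}.
\]
Take $\lambda=3/5$. Then $1-e^{-\lambda}>\frac14$, and
\[
\log\tfrac{25}{16}-\tfrac9{100}-\log\bigl(1+\tfrac9{16}e^{-6/5}\bigr)>0.199>\tfrac17\log4.
\]
Theorem \ref{thm:growth} now gives $4^{a+b-1}>4^{g/7-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van}]
The morphism $\theta:T\to\EEnd(\calH)$ is zero on $\rH^1$. Suppose that $\calH$ is not semistable. Let $E$ be its maximal destabilizing subbundle and put $F=\calH/E$. Since $(\calH,\theta)$ is semistable, $E$ is not $\theta$-invariant. The induced map $T\to\HHom(E,F)$ is therefore nonzero and defines an admissible triple, so $r>g/7$.

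If $\calH$ is semistable and $\theta\ne0$, then $(\calH,\calH,\theta)$ is admissible, so $2r>g/7$.
\end{proof}

\subsection{The exact bound for Higgs fields of generic rank one}

\begin{theorem}\label{thm:rankone}
Let $(\calH,\theta)$ be semistable and cohomologically lift-independent of rank $r$. If $\theta$ has generic rank one, then $r\ge\lceil g/2\rceil+2$.
\end{theorem}

The main step is a sharp form of Proposition \ref{prop:linear}. The maps $t$ and $s$ in its proof play the role of columns and rows of Szeg\H o kernels; see \cite{Fay92}.

\begin{proposition}\label{prop:sharp}
Let $(E,F,\vartheta)$ be an admissible triple such that $\vartheta:E\to F\otimes\Omega$ has generic rank one. Then $\rk E+\rk F\ge g+1$, and the inequality is strict if $\Hom(E,F)\ne0$.
\end{proposition}

\begin{proof}
Factor $\vartheta$ as $E\twoheadrightarrow L_1\to L_2\otimes\Omega\subset F\otimes\Omega$, where $L_1$ is a line bundle and $L_2\subset F$ is a line subbundle.

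\smallskip\noindent\emph{Step 1: there is a stable bundle $G$ with $\rH^1(E\otimes G)=\rH^0(F\otimes G)=0$.}
By Faltings' criterion \cite[Theorem I.2]{Fal93}, every semistable bundle $B$ admits a nonzero bundle $G_B$ such that $B\otimes G_B$ has no cohomology. Necessarily $\mu(G_B)=g-1-\mu(B)$. Apply this to the Harder--Narasimhan factors of $E$ and $F$, and put $\mu=\mu_{\min}(E)$. After taking direct sums, we may assume that all $G_B$ have the same rank $n$, with $n\mu\in\mathbb Z$.

For a factor $B$ of $E$, enlarge $G_B$ to a bundle of rank $n$ and degree $n(g-1-\mu)$. This preserves $\rH^1(B\otimes G_B)=0$. For a factor $B$ of $F$, pass to a subsheaf of that rank and degree. This preserves $\rH^0(B\otimes G_B)=0$. These are finitely many nonempty open conditions on the irreducible stack of bundles of this rank and degree. A general stable $G$ satisfies them all.

\smallskip\noindent\emph{Step 2: two maps with disjoint degeneracy loci.}
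Choose $u\in X$ and $f\in F^\vee|_u$ such that $f$ is nonzero on $L_2|_u$. If $\Hom(E,F)\ne0$, fix a nonzero element $h$ of it and require also that $f\circ h|_u\ne0$. Since $\rH^1(F^\vee\otimes G^\vee\otimes\Omega)=0$, there is a morphism
\[
s:F\otimes G\to G|_u\otimes_K\Omega(u)
\]
with residue $f\otimes\mathrm{id}$ at $u$. Its restriction to $L_2\otimes G$ is invertible at $u$. Hence the induced map $\bar s:L_1\otimes G\to G|_u\otimes_K\Omega^{\otimes2}(u)$ is invertible outside a finite set $Z$.

For $w\in X$ and $e\in E(w)|_w$, the vanishing of $\rH^1(E\otimes G)$ gives a morphism
\[
t:G|_w\otimes_K\calO\to E\otimes G(w)
\]
whose fiber at $w$ is $\gamma\mapsto e\otimes\gamma$. Let $\bar t$ be its composite with the projection to $L_1\otimes G(w)$. The triples $(w,e,t)$ form a vector bundle over $X$, hence an irreducible variety. For a fixed point $z$, invertibility of $\bar t$ at $z$ is an open condition on the triple. It holds if $w=z$ and $e$ has nonzero image in $L_1(w)|_w$. We can therefore choose $(w,e,t)$ with $w\ne u$ and $\det\bar t\neq0$, such that $\bar t$ is invertible at every point of $Z$. The data $u,f,w,e$ are fixed from now on.

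\smallskip\noindent\emph{Step 3: the entries of $\bar s\bar t$ lie in a small space.}
Let $\Psi\subset\rH^0(E\otimes F^\vee\otimes\Omega(u+w))$ consist of the sections whose polar part at $w$ lies in $e\otimes(F^\vee\otimes\Omega)|_w$ and whose residue at $u$ lies in $E|_u\otimes f$. Put
\[
W=\{\langle\vartheta,\psi\rangle:\psi\in\Psi\}\subset\rH^0(\Omega^{\otimes2}(u+w)).
\]
This space does not depend on $G$. By Serre duality, $\rH^1(\vartheta)=0$ means that $\langle\vartheta,\psi\rangle=0$ whenever $\psi$ has no pole. So $\langle\vartheta,\psi\rangle$ depends only on the two polar parts, and
\begin{equation}\label{eq:W}
\dim W\le\rk E+\rk F.
\end{equation}
If $\Hom(E,F)\ne0$, the residue theorem for $\langle h,\psi\rangle$ is a nontrivial linear relation between the polar parts. In that case \eqref{eq:W} is strict.

For $\gamma\in G|_w$ and $\gamma'\in G^\vee|_u$, contracting $t(\gamma)$ with $\gamma'\circ s$ along $G$ gives an element of $\Psi$. Thus, in any bases of $G|_w$ and $G|_u$, the composite
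\[
M:\calO^{\oplus n}\xrightarrow{\ \bar t\ }G':=L_1\otimes G(w)\xrightarrow{\ \bar s\ }\Omega^{\otimes2}(u+w)^{\oplus n}
\]
is a matrix with entries in $W$.

\smallskip\noindent\emph{Step 4: $\dim W\ge g+1$.}
Let $\mathcal M$ be the moduli space of stable bundles containing $G$. It has dimension $n^2(g-1)+1$. By cohomology and base change, $s$ and $t$ extend, with the prescribed polar parts, over an \'etale neighborhood of $[G]$ that carries a universal bundle. After shrinking it, $\det\bar s$ and $\det\bar t$ remain nonzero and have no common zero. Letting the bundle and the two bases vary, the pairs $(M,[G])$ form a constructible set
\[
\Gamma\subset W^{n\times n}\times\mathcal M
\]
which dominates $\mathcal M$.

For such a pair, $\bar s$ identifies $G'$ with a sheaf between $M(\calO^{\oplus n})$ and $\Omega^{\otimes2}(u+w)^{\oplus n}$. At each point of $X$, one of $\bar s,\bar t$ is invertible, so the stalk of $G'$ equals one of the two outer stalks. Hence $M$ determines $G'$, and so $G$, up to finitely many choices. This gives $\dim\Gamma\le n^2\dim W$.

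The fibers of $\Gamma\to\mathcal M$ are stable under change of bases by $\mathrm{GL}_n\times\mathrm{GL}_n$. If $AM=MA'$ with $A,A'\in\mathrm{GL}_n(K)$, then $A$ preserves both outer sheaves, and therefore preserves $G'$. As $G'$ is stable, $A=A'$ is a scalar. So the nonempty fibers have dimension at least $2n^2-1$, and
\[
n^2\dim W\ge n^2(g-1)+1+(2n^2-1)=n^2(g+1).
\]
Together with Step 3, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rankone}]
For the sections $\Phi_x$ of Lemma \ref{lem:pole}, the function $\tr\Phi_x$ has at most one simple pole, so it is constant. Hence $\tr\theta=0$, and as $\theta$ has generic rank one, $\theta^2=0$.

Let $F=\ker\theta$, let $L\subset F$ be the saturation of $\theta(\calH\otimes T)$, and put $E=\calH/L$. The Higgs fields induced on $F$ and $E$ are zero, so semistability gives
\[
\mu_{\min}(E)\ge\mu(\calH)\ge\mu_{\max}(F).
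\]
A local endomorphism $\varphi$ commuting with $\theta$ preserves $L$ and $F$. It acts on the line bundles $L$ and $\calH/F$ by the same function $c(\varphi)$. Then $\varphi\mapsto\varphi-c(\varphi)$ is an $\calO$-linear map $\EEnd(\calH,\theta)\to\HHom(E,F)$ fixing $\theta$. Thus $(E,F,\theta)$ is admissible.

If $\Hom(E,F)\ne0$, Proposition \ref{prop:sharp} gives $2(r-1)\ge g+2$, which is the desired bound.

Suppose that $\Hom(E,F)=0$. As a subsheaf of $\EEnd(\calH)$, the sheaf $\HHom(E,F)$ is closed under composition and annihilates $\theta$ on both sides. Choose the sections $\Phi_x$ in $\rH^0(\HHom(E,F)(x))$. For any $x,x'$, the product $\Phi_x\Phi_{x'}$ has no pole, because the polar parts are multiples of $\theta$. It lies in $\Hom(E,F)$ and so vanishes.

Let $F'\subset F$ be the subbundle generically spanned by the images of all $\Phi_x$. Each $\Phi_x$ kills $F'$, so it is a rational section of the subbundle $\HHom(\calH/F',F')$ of $\EEnd(\calH)$. Taking polar parts shows that $\theta$ takes values in this subbundle. In particular $L\subset F'$, so $\calH/F'$ is a quotient of $E$. By Lemma \ref{lem:pole}, the triple $(\calH/F',F',\theta)$ is admissible. Proposition \ref{prop:sharp} gives $r\ge g+1\ge\lceil g/2\rceil+2$.
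\end{proof}

\section{Lift-Independent Higgs Bundles of Small Rank}\label{sec:examples}

Over $\bfC$, the Higgs bundles constructed here are lift-independent by Theorem \ref{thm:compare}(2). This proves Theorem \ref{thm:examples}.

\subsection{Nilpotent examples}
The example of \cite[\S4.1]{PYa} kills the obstruction by one universal extension. Using a Heisenberg group, we can make each additional unit of rank kill two classes.

\begin{theorem}\label{thm:heis}
There is a semistable, cohomologically lift-independent Higgs bundle of degree $0$ and rank $\lceil g/2\rceil+2$ on $X$ whose Higgs field has generic rank one. If $K=\bfC$ and $X$ has a smooth projective formal model $\frakX$, it can be taken to be the generic fiber of an integrally lift-independent $\frac1{p-1}$-Hitchin-small Higgs bundle on $\frakX$.
\end{theorem}

\begin{proof}
Put $n=\lceil g/2\rceil$ and cover $X$ by two affine opens $U_1,U_2$, with intersection $U_{12}$. Choose a column $\alpha$ and a row $\beta$ in $\calO(U_{12})^n$ whose $2n$ entries span $\rH^1(\calO)$. With block sizes $1,n,1$, set
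\[
\gamma=\begin{pmatrix}1&\beta&0\\0&I_n&\alpha\\0&0&1\end{pmatrix},\qquad
N=\begin{pmatrix}0&0&1\\0&0&0\\0&0&0\end{pmatrix}.
\]
Glue two trivial bundles by $\gamma$ to obtain $\calH$. It is an iterated extension of trivial bundles, hence semistable of degree $0$. Since $\gamma N=N\gamma=N$, any nonzero $\omega\in\rH^0(\Omega)$ defines a Higgs field $\theta=N\otimes\omega$ of generic rank one.

Contracting $\theta$ with a cocycle of vector fields gives $cN$ with $c\in\calO(U_{12})$. Write $c=u\alpha-\beta v+c_2-c_1$, with a constant row $u$, a constant column $v$, and $c_i\in\calO(U_i)$. The matrices
\[
\psi_i=\begin{pmatrix}0&u&c_i\\0&0&v\\0&0&0\end{pmatrix}
\]
satisfy $\psi_iN=N\psi_i=0$ and
\begin{equation}\label{eq:heis}
\psi_2\gamma-\gamma\psi_1=cN.
\end{equation}
Thus $cN=\psi_2-\gamma\psi_1\gamma^{-1}$ is a coboundary in $\EEnd(\calH,\theta)$, as required.

On $\frakX$, the module $\rH^1(\frakX,\calO_\frakX)$ is free of rank $g$ over $\calO_\bfC$. We make the same construction, taking for $\omega$ a nonzero section of $(\zeta_p-1)\widehat\Omega^1_{\frakX}(-1)$. The Higgs field is nilpotent, hence Hitchin-small. By \cite[Lemma 2.12]{PYa}, applied on a refinement of the cover, changing the lifting by a cocycle $a$ multiplies the gluing map by $\exp((\zeta_p-1)\theta(a))$. This factor has the form $1+cN$. By \eqref{eq:heis},
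\[
(1+\psi_2)\gamma=(1+cN)\gamma(1+\psi_1),
\]
so the automorphisms $1+\psi_i$ identify the two Higgs bundles.
\end{proof}

\subsection{An upper bound in the non-nilpotent case}
To measure how far Theorem \ref{thm:nilp} is from optimal, we need a spectral cover of controlled degree.

\begin{theorem}\label{thm:nonnilp}
There is a stable, non-nilpotent, cohomologically lift-independent Higgs bundle of degree $0$ and rank at most $(12g^2)^{9g}$ on $X$.
\end{theorem}

\begin{proof}
Let $0\to T\to U\to\rH^1(T)\otimes\calO\to0$ be the extension whose connecting map is the identity. Then $\rH^1(T)\to\rH^1(U)$ is zero. Let $V\subset U^\vee$ be the first step of the Harder--Narasimhan filtration. It has rank $n\le3g-2$ and slope $\mu\ge\frac{2g-2}{3g-2}\ge\frac12$.

Let $P$ be the bundle of lines in $V$ and $L$ its tautological line subbundle. Write $h=c_1(L^{-1})$ and let $f$ be the class of a fiber, so that $h^n=-n\mu$ and $h^{n-1}f=1$. Put $d=12g^2$, and let $B$ be a divisor on $X$ of degree $b=\lceil d\mu\rceil+2g+1$. The bundle $(\Sym^dV^\vee)(B)$ is semistable of slope greater than $2g$, so $L^{-d}(B)$ is very ample. Intersecting $n-1$ general members of its linear system gives a smooth connected curve $Y_0\subset P$ of degree $d^{n-1}$ over $X$, with
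\[
\deg L|_{Y_0}=-h(dh+bf)^{n-1}\ge d^{n-1}\Bigl(\mu-\frac{(n-1)(2g+2)}d\Bigr)>0.
\]
Its projective degree is $nd^{n-1}(b-d\mu)\le d^n$, so its genus $m$ is at most $d^{2n}$.

By Riemann--Roch, $L^m|_{Y_0}$ has a nonzero section. Extracting an $m$-th root gives a smooth connected curve $Y$, of degree at most $m$ over $Y_0$, on which the pullback of $L$ has a nonzero section. The cover $\pi:Y\to X$ has degree at most $d^{3n}\le(12g^2)^{9g}$.

We obtain a section of $\pi^*U^\vee$. Its image $\eta\in\rH^0(Y,\pi^*\Omega)$ is nonzero, because $L$ has positive degree on $Y$ and the kernel of $U^\vee\to\Omega$ is a trivial bundle. The morphism $\eta:T\to\pi_*\calO_Y$ factors through $U$, so it is zero on $\rH^1$. By taking the trace, we see that this remains true when $Y$ is replaced by the intermediate cover whose function field is generated by $\eta$ in a generic trivialization of $\Omega$. Make this replacement.

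Choose a line bundle on $Y$ whose direct image $\calH$ has degree $0$, and let $\theta$ be multiplication by $\eta$. It is not nilpotent. Its characteristic polynomial is irreducible over $K(X)$, so $(\calH,\theta)$ is stable. Finally, $T\to\EEnd(\calH,\theta)$ factors through $\eta:T\to\pi_*\calO_Y$, so it is zero on $\rH^1$.
\end{proof}

\begin{thebibliography}{HSZ26}

\bibitem[EL92]{EL92} L. Ein and R. Lazarsfeld, \emph{Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. 179 (1992), 149--156.

\bibitem[Fal93]{Fal93} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993), 507--568.

\bibitem[Fal05]{Fal05} G. Faltings, \emph{A $p$-adic Simpson correspondence}, Adv. Math. 198 (2005), 847--862.

\bibitem[Fay92]{Fay92} J. Fay, \emph{Kernel functions, analytic torsion, and moduli spaces}, Mem. Amer. Math. Soc. 96 (1992), no. 464.

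\bibitem[Heu25]{Heu25} B. Heuer, \emph{A $p$-adic Simpson correspondence for smooth proper rigid varieties}, Invent. Math. 240 (2025), 261--312.

\bibitem[HL10]{HL10} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[HP15]{HP} G. Hein and D. Ploog, \emph{Stability of Picard sheaves for vector bundles on curves}, arXiv:1511.06550.

\bibitem[HSZ26]{HSZ} T. Hu, R. Sun and K. Zuo, \emph{Non-Abelian Kodaira--Spencer map and non-existence of holomorphic isomonodromic deformation of Higgs bundles over Teichm\"uller spaces}, arXiv:2512.15478.

\bibitem[LL24a]{LLa} A. Landesman and D. Litt, \emph{Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. 37 (2024), 683--729.

\bibitem[LL24b]{LLb} A. Landesman and D. Litt, \emph{Prill's problem}, Algebr. Geom. 11 (2024), 290--295.

\bibitem[PY26a]{PYa} X. Pan and J. Yu, \emph{Lift-independence problem in the $p$-adic Simpson correspondence for curves}, arXiv:2605.29947.

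\bibitem[PY26b]{PYb} X. Pan and J. Yu, \emph{Lift-independency of $p$-adic Simpson correspondence}, arXiv:2612.30172.

\bibitem[Ray82]{Ray82} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982), 103--125.

\end{thebibliography}

\end{document}
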